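\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbb V}
\newcommand{\Sa}{\mathbb S}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\T}{\mathsf T}
\newcommand{\reb}{\le_{\rm B}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Canonization of analytic equivalence relations\\ on copies of $\E_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every analytic equivalence relation on $(2^\N)^\N$,
restricted to a suitable continuous copy of $\E_1$, is the equality,
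$\E_1$, or the relation with one class. It follows that $\E_1$ is prime
to every analytic equivalence relation that does not reduce it. Our
second main result is that $\E_1$ is the least analytic equivalence
relation that is not \emph{tail-pinned}, a forcing property modelled on
the pinned relations of Kanovei and Reeken. The analytic relations that
do not reduce $\E_1$ turn out to be closed under countable products and
the countable power. We also show that the canonization fails, already
for Borel relations, if copies of $\E_1$ are replaced by products of
perfect sets.
\end{abstract}

\subsection*{Introduction}

To show that an equivalence relation (ER) $\E$ is not Borel reducible to
another ER $\F$, one usually proves that every Borel homomorphism from
$\E$ to $\F$ collapses a large set to one class. Kanovei and
Reeken~\cite{kr} did this for turbulent $\E$ and for $\F$ built from
equalities by Fubini products, countable unions and countable powers.
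They also isolated a forcing property, \emph{being pinned}, which
prevents $\T_2$, the equality of countable sets of reals, from being
reduced. Arguments of this kind raise the converse problem: is the
obstruction they use the only one? Kechris's question in \cite{kr},
whether there is a least non-pinned Borel ER, is a problem of this type.
We do not settle that question here. We solve the converse problem for
$\E_1$, the Fubini product of the equalities on $2^\N$ modulo the ideal
of finite sets, and we do so for all analytic targets.

Recall that $\E_1$ is the eventual equality on $\X=(2^\N)^\N$. Kechris
and Louveau~\cite{kl} proved that it is not Borel reducible to any
orbit ER of a Polish action. Clemens~\cite[Theorem~3.3]{cl} strengthened
this: $\E_1$ is \emph{prime} to each orbit ER $\F$, that is, every Borel
homomorphism from $\E_1$ to $\F$ sends a set that reduces $\E_1$ into
one class. Dichotomies for the embeddability of $\E_1$ are known for
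several special classes: hypersmooth ERs~\cite{kl}, ERs of analytic
ideals~\cite{sol}, and treeable ERs under topological assumptions on
the treeing~\cite{clm}.

For two other basic ERs the homomorphisms into \emph{arbitrary} analytic
ERs are understood: for $\T_2$ by Kanovei, Sabok and
Zapletal~\cite{ksz}, and for $\E_3=\E_0^\N$ by Shani~\cite{sh}. Both
proofs use Baire category to push all inequivalent pairs out of a meager
relation. This cannot be done for $\E_1$. Indeed, read the terms of
$x\in\X$ as reals in $[0,1]$, and relate $x$ to $y$ if $x_k-y_k\to0$.
This ER is meager and reducible to an orbit ER. So by \cite{kl}, every
copy of $\E_1$ contains two points that are related but not
$\E_1$-equivalent.

Our first main theorem describes all analytic ERs on copies of $\E_1$.
An \emph{embedding} is a continuous injection $e:\X\to\X$ such that
$x\mathrel{\E_1}y\iff e(x)\mathrel{\E_1}e(y)$.

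\begin{theorem}\label{m1}
For every analytic ER $\F$ on $\X$ there is an embedding $e$ such that
the relation $\{\langle x,y\rangle:e(x)\mathrel\F e(y)\}$ is the
equality, or $\E_1$, or $\X\times\X$.
\end{theorem}

No relation between $\F$ and $\E_1$ is assumed. The proof
(Section~\ref{sec1}) replaces category by a determined game. A winning
strategy for one player yields a copy of $\E_1$ on which $\F\subseteq\E_1$.
A winning strategy for the other is run in four plays at once, around a
square, and yields a copy of $\E_1$ inside one class.

A \emph{perfect product} is a set $\prod_kP_k\subseteq\X$ with all
$P_k\subseteq2^\N$ perfect and non-empty. Let $\Sa$ be the forcing with
perfect products, and let $x=\langle x_k\rangle_{k\in\N}$ be its generic
point. Call an analytic ER $\E$ \emph{tail-pinned} if $\Sa$ forces that
every $\E$-class which meets all the models $\V[\langle x_k\rangle_{k\ge
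n}]$, $n\in\N$, also meets the ground universe $\V$. The definition
follows the pattern of \cite{kr}. The idea of testing an ER on a
decreasing sequence of models is due to Larson and
Zapletal~\cite[Chapter~4]{lz}, who used it for orbit ERs.

\begin{theorem}\label{m2}
The following are equivalent for any analytic ER $\E$.
\begin{enumerate}
\item[\rm(a)] $\E_1\reb\E$.
\item[\rm(b)] There is a continuous injective reduction of $\E_1$ to $\E$.
\item[\rm(c)] Some Borel homomorphism from $\E_1$ to $\E$ sends no
perfect product into one $\E$-class.
\item[\rm(d)] $\E$ is not tail-pinned.
\end{enumerate}
\end{theorem}

Thus the analogue of Kechris's question for tail-pinned ERs has a
positive answer, even among analytic relations. The equivalence of (a)
and (c) extends Clemens's theorem from orbit ERs to every analytic ER for
which it could hold. It also has consequences for the operations studied
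in \cite{kr}.

\begin{theorem}\label{m3}
The class of analytic ERs to which $\E_1$ is not Borel reducible is
closed under countable products and under the countable power
$\F\mapsto\F^\infty$.
\end{theorem}

These two theorems are proved in Section~\ref{appl}. The final
Section~\ref{prod} shows that Theorem~\ref{m1} needs general embeddings.
ERs classifiable by countable structures, and ERs reducible to analytic
P-ideals, become smooth on a suitable perfect product; see \cite{ksz,kly}.
For arbitrary Borel ERs, perfect products do not yield the natural
canonical forms.

\begin{theorem}\label{m4}
There is a Borel ER $\F$ on $\X$ such that $\F\cap\E_1$ is the equality,
but every perfect product contains two distinct $\F$-equivalent points.
Hence on no perfect product does $\F$ have the form
$x\mathrel\F y\iff\{k:x_k\ne y_k\}\in\mathcal I$ for an ideal $\mathcal I$.
\end{theorem}

\subsection{Preliminaries}

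This section fixes the notation and describes how embeddings are built.

\subsubsection{Descriptive set theory}

All ERs live on Polish spaces. A \emph{homomorphism} from $\E$ to $\F$
is a map $h$ with $x\mathrel\E y\Rightarrow h(x)\mathrel\F h(y)$. It is
a \emph{reduction} if the converse holds as well, and $\E\reb\F$ means
that a Borel reduction exists. The \emph{countable power} $\F^\infty$
relates two sequences if they enumerate the same set of $\F$-classes.

We use the following standard facts \cite{ke}. Analytic sets have the
Baire property. If $\pi$ is a continuous open surjection of Polish
spaces and $A$ has the Baire property, then $A$ is comeager iff
$\pi^{-1}(A)$ is. Every analytic subset of $\X^2$ is the projection of a
$G_\delta$ subset of $\X^2\times2^\N$. Games with Borel payoff are
determined, whatever the set of moves \cite[Theorem~20.5]{ke}. Finally,
$\E_1$ is not smooth, that is, not Borel reducible to an equality.

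\subsubsection{Columns}

Let $\kappa(i)$ be the exponent of $2$ in $i+1$. Then $\kappa(i)\le i$,
and $\kappa$ takes each value infinitely often. The set $\kappa^{-1}(k)$
is the $k$-th \emph{column}. We identify $\X$ with $2^\N$, so that $x_k$
is the restriction of $x$ to the $k$-th column.

A \emph{string} is a finite binary sequence, and $[s]$ is the set of
points that extend a string $s$. For two points, or two strings of the
same length, write
\[
s\equiv_kt\quad\text{iff}\quad s(i)=t(i)\text{ whenever }\kappa(i)\ge k .
\]
Thus $\E_1$ is the union of the closed relations
$Z_k=\{\langle x,y\rangle:x\equiv_ky\}$. The sets
$Z_k\cap([s]\times[t])$ with $s\equiv_kt$ form a base of $Z_k$. The two
strings of a pair always have equal length, and pairs are extended
coordinatewise.

A \emph{Silver cube} is a set $\{x:x(i)=a(i)\text{ for all }i\notin W\}$,
where $a\in\X$ and $W\subseteq\N$ has infinite intersection with every
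column. It is a perfect product and the range of an embedding.

\subsubsection{Schemes}

The following device goes back to the embedding constructions of
\cite{kl}. A \emph{scheme} consists of numbers $0=m_0<m_1<\cdots$ and
strings $e_u$, $u\in2^{<\N}$. The length of $e_u$ depends only on $|u|$,
the string $e_{u\cat i}$ properly extends $e_u$, and
\begin{enumerate}
\item[(s1)] if $u\equiv_jv$ then $e_u\equiv_{m_j}e_v$;
\item[(s2)] if $|u|=|v|=n+1$ and $u(n)\ne v(n)$, then $e_u$ and $e_v$
differ in column $m_{\kappa(n)}$.
\end{enumerate}
Then $e(x)=\bigcup_ne_{x\res n}$ is an embedding.

At \emph{stage} $n$ we pass from level $n$ to level $n+1$, knowing at
least $m_0,\dots,m_{n+1}$. We first put $e_{u\cat i}=e_u$, and then
lengthen the strings of level $n+1$ in finitely many steps.

A \emph{$j$-step}, where $j\le n$, is given by a node $v\in2^{n+1}$ and
two words $w,w'$ of equal length. Written after the present strings,
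these words may differ only in columns ${<}\,m_{j+1}$. We append $w'$ to
$e_u$ for all $u\equiv_jv$, and $w$ to all other $e_u$. This preserves
(s1): if $u\equiv_iu'$ with $i\le j$ then $u$ and $u'$ receive the same
word, and if $i>j$ then $m_{j+1}\le m_i$. So, \emph{if
$u\not\equiv_jv$, then any extension of $\langle e_u,e_v\rangle$ whose
new parts differ only in columns ${<}\,m_{j+1}$ is realized by one
$j$-step.}

We \emph{close} the stage by appending zeros to every $e_u$ up to a
position in column $m_{\kappa(n)}$, and writing $u(n)$ there. This
preserves (s1) and gives (s2). All differences at level $n+1$ lie in
columns ${<}\,m_{n+1}$, so later choices of the numbers $m_j$ cannot
spoil (s1).

\begin{lemma}\label{gen}
Let $k\in\N$, let $s$ be a string, and let $C_j\subseteq Z_{k+j+1}$ be
comeager for each $j$. Let $U_n$, $n\in\N$, be sets of strings such that
every string has an extension in each $U_n$. Then there is an embedding
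$e$ with range in $[s]$ such that
\begin{enumerate}
\item[\rm(i)] for each $u\in2^n$, the points $e(x)$, $x\in[u]$, have a
common initial segment in $U_n$;
\item[\rm(ii)] if $j$ is the last column in which $x$ and $y$ differ,
then $\langle e(x),e(y)\rangle\in C_j$.
\end{enumerate}
In particular, every comeager subset of $\X$ contains the range of an
embedding.
\end{lemma}

\begin{proof}
Put $m_j=k+j$ for $j\ge1$, and let $e_\emptyset\in U_0$ extend $s$. Fix
dense open sets $O_{j,i}\subseteq Z_{k+j+1}$ with
$\bigcap_iO_{j,i}\subseteq C_j$. At stage $n$, use steps with $w=w'$ to
give each $e_u$ an initial segment in $U_{n+1}$. Then take in turn each
ordered pair $u\ne v$ in $2^{n+1}$, and let $j$ be the last column in
which they differ. We have $u\not\equiv_jv$ and
$e_u\equiv_{m_{j+1}}e_v$. So one $j$-step makes
$Z_{k+j+1}\cap([e_u]\times[e_v])$ a subset of $\bigcap_{i\le n}O_{j,i}$.
Close the stage. If $j$ is the last column in which $x$ and $y$ differ,
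then the same is true of $x\res n$ and $y\res n$ for all large $n$, and
(ii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{m1}}\label{sec1}

The main part of the proof is a dichotomy for arbitrary analytic
relations. We state it for countably many relations at once, as needed
for Theorem~\ref{m3}.

\begin{theorem}\label{main}
Let $R_n\subseteq\X^2$, $n\in\N$, be analytic. Then at least one of the
following holds.
\begin{enumerate}
\item[\rm(I)] For some $n$ there is an embedding $e$ such that
$\langle e(x),e(y)\rangle\notin R_n$ whenever $x,y$ are not
$\E_1$-equivalent.
\item[\rm(II)] There are a Silver cube $Q$ and, for each $n$, a
partition of $Q$ into $2^n$ relatively clopen sets with the following
property. If $x,x'$ lie in the same piece of the $n$-th partition, then
there are $p,q,r\in\X$ with
\[
x\mathrel{R_n}p\mathrel{R_n}q\qquad\text{and}\qquad
x'\mathrel{R_n}r\mathrel{R_n}q .
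\]
\end{enumerate}
\end{theorem}

\subsubsection{The game}

For a string $s$, let $s^b$ be $s$ with all entries in columns ${<}\,b$
replaced by $0$. Call $s$ \emph{$b$-clean} if $s^b=s$. For $b<K$, a
\emph{$(b,K)$-pair} is a pair $\langle\alpha,\beta\rangle$ of $b$-clean
strings with $\alpha\equiv_K\beta$. A \emph{$(b,K)$-rule} is a map $g$
that assigns to each $b$-clean string $\rho$ a $(b,K)$-pair $g(\rho)$
properly extending $\langle\rho,\rho\rangle$.

Let $R$ be the projection of a $G_\delta$ set $P\subseteq\X^2\times2^\N$,
and let $s$ be a string. The game $G(R,s)$ is played by \emph{Builder}
and \emph{Linker}. A position consists of a pair
$\langle\sigma,\tau\rangle$ of strings, a \emph{depth} $k$ with
$\sigma\equiv_k\tau$, and a \emph{bound} $l\in\N$. A pair
$\langle\sigma',\tau'\rangle$ \emph{fits} the position if it extends
$\langle\sigma,\tau\rangle$ and $\sigma'\equiv_k\tau'$.

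Linker opens with a position of depth $0$ in which $\sigma=\tau$ extends
$s$. Each subsequent round runs as follows.
\begin{itemize}
\item Builder plays a pair $\langle\sigma',\tau'\rangle$ that fits the
present position, numbers $b,K$ with $\max\{k,l\}\le b<K$, and a
$(b,K)$-rule $g$.
\item Linker plays a bit and a new position of depth $K$, with any
bound. Its pair $\langle\sigma'',\tau''\rangle$ must extend
$\langle\sigma',\tau'\rangle$ and \emph{obey} $g$. This means that for
some $i\ge|\sigma'|$ we have $\sigma''\res i\equiv_b\tau''\res i$, and
$\langle(\sigma'')^b,(\tau'')^b\rangle$ extends $g((\sigma''\res i)^b)$.
\end{itemize}
So Linker is free in columns ${<}\,b$, and he chooses the moment at
which the rule is applied. But the rule, fixed in advance, dictates what
happens next in columns ${\ge}\,b$.

The strings converge to points $x,y$, and the bits form a point
$z\in2^\N$. Linker wins if $\langle x,y,z\rangle\in P$. (The bits unfold
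the analytic payoff in the usual way, as in \cite[\S21]{ke}.) The game
is Borel, hence determined. We show that (I) holds if Builder wins some
$G(R_n,s)$, and that (II) holds if Linker wins all of these games.

\subsubsection{A strategy for Builder gives (I)}

Fix a winning strategy for Builder in $G(R,s)$. We construct a scheme,
together with finitely many new \emph{records} at each stage. A record
consists of
\begin{itemize}
\item a finite play that follows the strategy and ends with a move of
Builder, say with parameters $b,K,g$;
\item a \emph{sign} $\ve\in\{0,1\}$ and an \emph{index} $j$, such that
$[b,K)\subseteq[m_j,m_{j+1})$;
\item nodes $u,v\in2^j$ such that $\langle e_u,e_v\rangle$ extends the
last pair of the play.
\end{itemize}
Distinct records will have disjoint intervals $[b,K)$. The record
\emph{waits at} $\langle u',v'\rangle$ if this pair extends
$\langle u,v\rangle$ and $u'\equiv_jv'$. Its sign is a guess at the bit
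that the first node receives when the waiting ends.

To begin, put $e_\emptyset=s$. For $\ve=0$ and then $\ve=1$, let Linker
open with $\langle e_\emptyset,e_\emptyset\rangle$ and a bound at least
as large as every $K$ played so far. Builder's reply consists of two
equal strings, and we replace $e_\emptyset$ by this string. This gives
two records of index $0$, with signs $0$ and $1$. Choose $m_1$ above
both values of $K$.

At stage $n$ we have $m_0,\dots,m_{n+1}$ and all records of index
${\le}\,n$. We go through the records of index $j\le\kappa(n)$ in the
increasing order of their intervals. For each of them, with data
$b,K,g,\ve,j$, we go through the $\equiv_j$-classes $S\subseteq2^n$ and
do two things. Note that the nodes $u\cat\ve$, $u\in S$, and the nodes
$v\cat(1-\ve)$, $v\in S$, form two different $\equiv_j$-classes, because
$\kappa(n)\ge j$.

\smallskip
(1) \emph{Apply the rule.} At this moment all strings $e_{u\cat i}$ with
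$u\in S$, $i\in\{0,1\}$, are $\equiv_b$-equivalent. Indeed, they were
$\equiv_{m_j}$-equivalent at the start of the stage, and $m_j\le b$. The
steps made for earlier records created differences only in columns
${<}\,b$. The steps made for the present record and other classes
appended the same word to all these strings. Let $\rho$ be the common
value of $(e_{u\cat i})^b$. By one $j$-step, append the two new parts of
$g(\rho)$: the first to the strings $e_{u\cat\ve}$, and the second to
the strings $e_{v\cat(1-\ve)}$, for $u,v\in S$.

\smallskip
(2) \emph{Continue the play.} Take in turn each pair
$\langle u,v\rangle\in S^2$ at which the record waits, and each of the
four choices of a bit $\zeta$ and a sign $\ve'$. Let Linker answer the
last move of the record with the present pair
$\langle e_{u\cat\ve},e_{v\cat(1-\ve)}\rangle$, the bit $\zeta$, and a
bound at least as large as $m_{n+1}$ and every $K$ played so far.

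This answer is legal. It obeys $g$ by (1), and the two strings are
$\equiv_K$-equivalent, since no step of this stage has yet created a
difference in a column ${\ge}\,K$. Builder's reply extends the pair with
differences only in columns ${<}\,K\le m_{j+1}$, so we can realize it by
a $j$-step. The longer play becomes a record of sign $\ve'$ and index
$n+1$, with nodes $u\cat\ve$ and $v\cat(1-\ve)$.

\smallskip
When all this is done, close the stage, and choose $m_{n+2}>m_{n+1}$
above every $K$ played so far. This completes the construction. Let $e$
be the resulting embedding.

Suppose that $x,y$ are not $\E_1$-equivalent, and let $z\in2^\N$. Put
$j_0=0$. Let $n_i$ be the least $n$ with $\kappa(n)\ge j_i$ and
$x(n)\ne y(n)$, and put $j_{i+1}=n_i+1$. Then $n_i\ge j_i$ and
$x\res n_i\equiv_{j_i}y\res n_i$. Start with the record of index $0$ and
sign $x(n_0)$. Suppose that we have reached a record of index $j_i$ and
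sign $x(n_i)$, with nodes $x\res j_i$ and $y\res j_i$. It waits at
$\langle x\res n_i,y\res n_i\rangle$, so it is continued at stage $n_i$.
Choose the continuation with bit $z(i)$ and sign $x(n_{i+1})$.

We obtain an infinite play that follows the strategy and has outcome
$\langle e(x),e(y),z\rangle$. Hence this triple is not in $P$. As $z$
was arbitrary, $\langle e(x),e(y)\rangle\notin R$.

\subsubsection{Two plays at once}

From now on Linker follows a fixed winning strategy in each game. The
next lemma is the key point: two plays with unrelated pasts can be made
to agree in the new columns.

\begin{lemma}\label{two}
Consider two finite plays in which Builder is to move, and whose depths
and bounds are at most $b$. Let $\langle s_0,s_1\rangle$ and
$\langle t_0,t_1\rangle$ fit their positions, and suppose that all four
strings have the same length and are $\equiv_b$-equivalent. Let $K>b$.
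Then Builder can play one round in each, with parameters $b,K$, so that
the new positions are fitted by pairs $\langle s_0',s_1'\rangle$ and
$\langle t_0',t_1'\rangle$ of a common length which satisfy
\[
s_i\subseteq s_i',\qquad t_i\subseteq t_i',\qquad s_i'\equiv_bt_i'
\qquad(i=0,1).
\]
\end{lemma}

\begin{proof}
For each $(b,K)$-rule $g$, let $\langle\sigma_g,\tau_g\rangle$ be
Linker's answer in the first play to the move
$\langle s_0,s_1\rangle,b,K,g$. Let $O$ be the set of all $(b,K)$-pairs
that extend $\langle\sigma_g^b,\tau_g^b\rangle$ for some $g$. Put
$\rho_0=s_0^b$.

We claim that there is a $b$-clean $\rho_1\supseteq\rho_0$ such that
every $(b,K)$-pair extending $\langle\rho_1,\rho_1\rangle$ has an
extension in $O$. Otherwise there is a rule $g$ such that $g(\rho)$ has
no extension in $O$ for any $b$-clean $\rho\supseteq\rho_0$. But Linker
obeys $g$, so the member $\langle\sigma_g^b,\tau_g^b\rangle$ of $O$
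extends one of these pairs $g(\rho)$, a contradiction.

By the claim there is a rule $g'$ with $g'(\rho)\in O$ for all $b$-clean
$\rho\supseteq\rho_1$. In the second play, Builder appends the part of
$\rho_1$ beyond $\rho_0$ to both $t_0$ and $t_1$, and plays $b,K,g'$.
Let $\langle t_0',t_1'\rangle$ be Linker's answer. It obeys $g'$, so
$\langle(t_0')^b,(t_1')^b\rangle$ extends
$\langle\sigma_g^b,\tau_g^b\rangle$ for some rule $g$.

Builder now uses this $g$ in the first play. Extend $\sigma_g$ to $s_0'$
by copying the remaining entries of $t_0'$, and $\tau_g$ to $s_1'$ by
copying those of $t_1'$. Then $s_i'\equiv_bt_i'$. Also
$s_0'\equiv_Ks_1'$, since $\sigma_g\equiv_K\tau_g$ and
$t_0'\equiv_Kt_1'$.
\end{proof}

\subsubsection{Strategies for Linker give (II)}

A \emph{square} consists of five strings $x,x',p,q,r$ of the same length
and four finite plays of one game, with Builder to move in each. The
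plays are divided into two couples, and are fitted by the following
pairs:
\[
\text{couple }A:\ \langle x,p\rangle,\ \langle r,q\rangle;\qquad\qquad
\text{couple }B:\ \langle x',r\rangle,\ \langle p,q\rangle .
\]
One couple is \emph{leading}: its two plays have the same depth $k$,
called the depth of the square. The depths and bounds of the other two
plays must be at most $k$. In particular, all five strings are
$\equiv_k$-equivalent.

Appending one word to all five strings preserves a square. We need three
more operations.

\smallskip
\emph{Opening.} Given a string $s$, let Linker open $G(R_n,s)$, with
some bound $l$. This one-move play serves as both plays of $B$. Continue
it for one round, with any move of Builder, to a position
$\langle\sigma,\tau\rangle$. The longer play serves as both plays of
$A$, and its depth exceeds $l$. With $x=x'=r=\sigma$ and $p=q=\tau$ we
have a square in which $A$ leads.

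\smallskip
\emph{Switching.} Let $b$ be the depth of the square. Choose any $K>b$
that is at least the bounds of the two leading plays. Apply
Lemma~\ref{two} to the other couple. This extends $p,q,r$ and one of
$x,x'$. Append to the remaining one of $x,x'$ the same word as to the
other.

The two first coordinates of the couple that has moved are now
$\equiv_b$-equivalent, and so are its two second coordinates. Moreover
$x\equiv_bx'$. By the displayed arrangement, these are exactly the pairs
that belong to the formerly leading plays, which have depth $b$. So
those plays are still fitted. We have a square of depth $K$ in which the
other couple leads.

\smallskip
\emph{Inserting a free bit.} Suppose that the next position lies in a
column below the depth of the square. Then we may append arbitrary bits
to $x$ and to $x'$. If $A$ leads, give $p,q,r$ the bit of $x'$. If $B$
leads, give them the bit of $x$. A difference can arise only in the pair
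$\langle x,p\rangle$ in the first case, and only in $\langle x',r\rangle$
in the second. That pair belongs to a leading play, so the result is a
square.

\smallskip
We now construct strings $c_u$, $u\in2^{<\N}$, starting with
$c_\emptyset=\emptyset$. At the start of stage $n$, the strings $c_u$,
$u\in2^n$, have equal length. They agree except at $n$ \emph{free}
positions, where $c_u$ has the entries of $u$. Finitely many squares are
attached to each pair $\langle u,v\rangle$, and they have $x=c_u$,
$x'=c_v$.

Opening and switching append the same word to $x$ and $x'$. Whenever we
perform one of them, we append this word also to every $c_u$ and to all
strings of all other squares. Stage $n$ consists of three parts.
\begin{enumerate}
\item For each $u\in2^n$ in turn, open a square in $G(R_n,c_u)$ and
attach it to $\langle u,u\rangle$.
\item Switch each square once, with $K>\kappa(n)$.
\item Append zeros to all strings until the next position lies in column
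$\kappa(n)$, and declare this position free. Put $c_{u\cat i}=c_u\cat i$.
Replace each square attached to $\langle u,v\rangle$ by four copies,
attached to the pairs $\langle u\cat i,v\cat i'\rangle$, by inserting
the free bits $i,i'$.
\end{enumerate}

The points $c(a)=\bigcup_nc_{a\res n}$, $a\in2^\N$, form a Silver cube
$Q$. Its $n$-th partition is given by the value of $a\res n$. If
$a\res n=a'\res n$, follow the square opened at stage $n$ for this node
along the branches $a,a'$. It is switched at every subsequent stage, so
all four plays are infinite, and Linker wins them. The five strings
converge to $c(a)$, $c(a')$ and points $p,q,r$ as required in (II). This
proves Theorem~\ref{main}.\qed

\subsubsection{Subrelations of $\E_1$}

The remaining case of Theorem~\ref{m1} needs only Baire category.

\begin{lemma}\label{sub}
If $\F\subseteq\E_1$ is an analytic ER, then its pullback under some
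embedding is the equality or $\E_1$.
\end{lemma}

\begin{proof}
We first observe:
\begin{itemize}
\item[$(\ast)$] if $k\le k'$ and $\F$ is non-meager in
$Z_{k'}\cap[s]^2$, then $\F$ is comeager in $Z_k\cap[t]^2$ for some
$t\supseteq s$.
\end{itemize}
Indeed, $\F$ is comeager in a non-empty basic set
$Z_{k'}\cap([t]\times[t'])$ with $t\supseteq s$. Consider the space of
triples $\langle x,x',y\rangle\in[t]\times[t]\times[t']$ with
$x\equiv_kx'$ and $x\equiv_{k'}y$. The projections to
$\langle x,y\rangle$ and $\langle x',y\rangle$ are continuous open maps
onto that basic set. Hence comeager many triples satisfy
$x\mathrel\F y$ and $x'\mathrel\F y$, and so $x\mathrel\F x'$. The
projection to $\langle x,x'\rangle$ is a continuous open map onto
$Z_k\cap[t]^2$, and $(\ast)$ follows.

\emph{Case 1:} there are $k$ and $s$ such that $\F$ is meager in
$Z_{k'}\cap[s]^2$ for all $k'\ge k$. Apply Lemma~\ref{gen} to these
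$k,s$ and to $C_j=Z_{k+j+1}\setminus(\F\cap[s]^2)$. Distinct
$\E_1$-equivalent points are sent to $\F$-inequivalent points. As
$\F\subseteq\E_1$, the pullback is the equality.

\emph{Case 2:} otherwise. By $(\ast)$, every string has an extension in
\[
U_n=\{t:\F\text{ is comeager in }Z_{j+1}\cap[t]^2\text{ for all }j\le n\}.
\]
Let $C_j$ be $Z_{j+1}$ minus the union of all those sets
$(Z_{j+1}\cap[t]^2)\setminus\F$ that are meager in $Z_{j+1}$. Apply
Lemma~\ref{gen} with $k=0$. By (i) and (ii), $e(x)\mathrel\F e(y)$
whenever $x\res n=y\res n$ and $x\equiv_{n+1}y$ for some $n$.

Since $\kappa(n)\le n$, this covers any two points that differ at
exactly one position. Now let $x\equiv_{n+1}y$ be arbitrary. Changing the
first $n$ entries of $x$ one at a time, we reach a point that agrees
with $y$ below $n$ and is $\equiv_{n+1}$-equivalent to $y$. So
$e(x)\mathrel\F e(y)$, and the pullback is $\E_1$.
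\end{proof}

To prove Theorem~\ref{m1}, apply Theorem~\ref{main} with $R_n=\F$ for
all $n$. In case (II), taking $n=0$, the cube $Q$ lies in one
$\F$-class. In case (I), the pullback of $\F$ is contained in $\E_1$,
and we compose with the embedding given by Lemma~\ref{sub}.\qed

\subsection{Applications}\label{appl}

Theorems~\ref{m2} and~\ref{m3} both follow from the next statement. It
applies to maps more general than homomorphisms.

\begin{proposition}\label{key}
Let $\F_n$, $n\in\N$, be analytic ERs with $\E_1\not\reb\F_n$. Let $h_n$
be Borel maps from $\X$ to the domain of $\F_n$, and suppose that the
$h_n$-image of each $\E_1$-class meets only countably many
$\F_n$-classes. Then there is a Silver cube on which each $h_n$ is
locally constant modulo $\F_n$, and $h_0$ is constant modulo $\F_0$.
\end{proposition}

\begin{proof}
Let $R_n$ be the pullback of $\F_n$ under $h_n$. If (I) of
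Theorem~\ref{main} holds for $R_n$, then by Lemma~\ref{sub} some
embedding pulls $R_n$ back to $\E_1$ or to the equality. The first is
impossible because $\E_1\not\reb\F_n$. The second is impossible because
$\E_1$-classes are uncountable. So (II) holds, and each piece of the
$n$-th partition lies in one $R_n$-class.
\end{proof}

\subsubsection{Proof of Theorem~\ref{m2}}

(a)$\Leftrightarrow$(b). Let $h$ be a Borel reduction. It is continuous
on a comeager set, so by Lemma~\ref{gen} we may assume that it is
continuous. The relation $h(x)=h(y)$ is closed and contained in $\E_1$.
Since $\E_1$ is not closed, Lemma~\ref{sub} gives an embedding $e$ such
that $h\circ e$ is injective. The converse is trivial.

(a)$\Leftrightarrow$(c). A reduction satisfies (c), since each perfect
product contains two $\E_1$-inequivalent points. If (a) fails, then so
does (c), by Proposition~\ref{key}.

(a)$\Rightarrow$(d). By Shoenfield absoluteness, a Borel reduction $h$
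remains a reduction in the $\Sa$-extension $\V[x]$. Replace the first
$n$ columns of $x$ by zeros and apply $h$. This gives a point
$\E$-equivalent to $h(x)$ in $\V[\langle x_k\rangle_{k\ge n}]$. Suppose
that $h(x)\mathrel\E y$ with $y\in\V$. By analytic absoluteness there is
$x'\in\V$ with $h(x')\mathrel\E y$. Then $x\mathrel{\E_1}x'$, which is
impossible because no $x_k$ belongs to $\V$.

(d)$\Rightarrow$(a). We use two standard consequences of fusion for
$\Sa$; see \cite{ba} and \cite[Chapter~9]{ksz}. First, below any
condition, a name for a point of a Polish space is forced by some
stronger condition to equal a continuous ground model function of the
generic point. Second, let $M$ be a countable elementary submodel of a
large $H_\theta$, and let $P\in\Sa\cap M$. Then some perfect product
$P'\subseteq P$ consists of points that are $\Sa$-generic over $M$.

Suppose that $\E_1\not\reb\E$. Let $P$ force that the class of $h(x)$
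meets every model $\V[\langle x_k\rangle_{k\ge n}]$, where $h$ is
continuous on $P$. It is enough to find a stronger condition forcing
that this class meets $\V$. Take $M$ containing $P$, $h$ and a code for
$\E$, and take $P'$ as above.

Let $x\in P'$ and $n\in\N$. By the forcing theorem in $M$ and analytic
absoluteness, $h(x)$ is $\E$-equivalent to the value at
$\langle x_k\rangle_{k\ge n}$ of a name in $M$ for the corresponding
tail of the product. There are only countably many such names. So the
$h$-image of each $\equiv_n$-class in $P'$, and hence of each
$\E_1$-class in $P'$, meets only countably many $\E$-classes.

Identify $P'$ with $\X$ by homeomorphisms of the factors.
Proposition~\ref{key} gives a perfect product $P''\subseteq P'$ and a
point $y$ with $h(x)\mathrel\E y$ for all $x\in P''$. This $\Pi^1_2$
statement is absolute, so $P''$ forces $h(x)\mathrel\E y$.\qed

\subsubsection{Proof of Theorem~\ref{m3}}

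Let $\langle h_n\rangle_{n\in\N}$ be a Borel reduction of $\E_1$ to
$\prod_n\F_n$, or to $\F^\infty$; in the second case put $\F_n=\F$.
Suppose that $\E_1\not\reb\F_n$ for all $n$. In the first case $h_n$
sends each $\E_1$-class into one class. In the second it sends the
$\E_1$-class of $x$ into the union of the classes of the points
$h_l(x)$, $l\in\N$. So Proposition~\ref{key} applies, and gives a Silver
cube $Q$ on which every $h_n$ is locally constant modulo $\F_n$.

In the first case it follows that $\E_1\res Q$ is closed, hence smooth.
In the second, list the countably many $\F$-classes that the maps $h_n$
meet on $Q$ as $D_0,D_1,\dots$, without repetition. Then
$x\mapsto\{i:\exists n\,(h_n(x)\in D_i)\}$ is a Borel reduction of
$\E_1\res Q$ to the equality. Either way $\E_1$ is smooth, a
contradiction.\qed

\subsection{Perfect products}\label{prod}

Alternative (II) of Theorem~\ref{main} produces a perfect product. We
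now prove Theorem~\ref{m4}, which shows that alternative (I) cannot do
so. The example contains one edge for each perfect product, and the edge
encodes the product it is meant to meet. This self-coding idea is
borrowed from the Borel maximal eventually different family of Horowitz
and Shelah~\cite{hs}.

Perfect products $c=\prod_kP_k$ form a standard Borel space. Choose a
Borel injection $c\mapsto a_c$ into an almost disjoint family of
infinite subsets of $\N$. Define $s_c,t_c\in c$ by
\[
(s_c)_k=\min P_k,\qquad
(t_c)_k=\begin{cases}\max P_k&\text{if }k\in a_c,\\
\min P_k&\text{otherwise,}\end{cases}
\]
in the lexicographic order. These points differ exactly at the
coordinates in $a_c$, so the edge $\{s_c,t_c\}$ determines $c$. Hence
the graph with these edges is Borel, as an injective Borel image. Let
$\F$ be its connectedness relation.

Consider a walk from $x$ to $y$ along distinct edges, coming from
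products $c_1,\dots,c_n$ with $n\ge1$. All but finitely many
$k\in a_{c_1}$ belong to no other $a_{c_i}$, and $x_k\ne y_k$ for each
such $k$. So $x$ and $y$ are not $\E_1$-equivalent. It follows that
$\F\cap\E_1$ is the equality and that the graph has no cycles. Therefore
each $\F$-related pair is joined by a unique simple path, and $\F$ is
Borel, again as an injective Borel image.

Every perfect product $c$ contains the distinct equivalent points $s_c$
and $t_c$. If $\F\res c$ were given by an ideal $\mathcal I$, then
$\mathcal I$ would contain $a_c$, and hence a singleton. Two points of
$c$ that differ at just one coordinate would then be $\F$-equivalent,
which is false.\qed

\subsubsection*{Questions}

\begin{question}
Is there a $\reb$-least non-pinned Borel ER? This is Kechris's question
from \cite{kr}. The relation $\T_2$ is not such an ER; see
\cite{kr,za}. Theorem~\ref{m2} answers only the version for tail-pinned
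ERs.
\end{question}

\begin{question}
Is there an analogue of Theorem~\ref{m1} for copies of $\E_3$? Shani's
dichotomy~\cite{sh} concerns analytic ERs that contain $\E_3$. What are
the canonical forms of the others?
\end{question}

\end{document}
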